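# Buoyancy suppresses chemotactic blowup in Navier–Stokes flow with cold boundary, at every viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Kiselev proved, by compactness, that strong buoyancy prevents blowup in the Keller–Segel equation coupled to Stokes flow with a cold boundary. We prove this for the full Navier–Stokes equations, at every viscosity, with an explicit threshold. In two dimensions the solution is globally smooth. In three dimensions the density of every Leray–Hopf solution is bounded for positive times and decays exponentially. For Stokes flow the threshold is polynomial in the size of the data. We also show that blowup does occur for weak buoyancy in three dimensions, and we remove the exponential viscosity condition from Hu's theorem for no-flux walls.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain. For $\nu,g>0$ consider

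$$
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho-\operatorname{div}(\rho\nabla c),\qquad -\Delta c=\rho,\\
\partial_tu+\kappa\,u\cdot\nabla u-\nu\Delta u+\nabla p=g\rho e_d,\qquad \operatorname{div}u=0,\\
\rho=c=0,\quad u=0\quad\text{on }\partial\Omega .
\end{cases}\tag{1}
$$

The fluid is Stokes if $\kappa=0$ and Navier–Stokes if $\kappa=1$.

### Previous results

**Cold boundary.** Hu and Kiselev [HK] treated $\kappa=0$, $\nu=1$ and data in $H^1_0$. They proved global regularity and exponential decay for $g\ge g_*(\rho_0,u_0)$. Their argument, inspired by Constantin, Novikov and Ryzhik [CNR], is by contradiction and gives no bound on $g_*$. They left open whether global regularity holds for all $g$.

**Navier–Stokes flow.** To my knowledge, the best result on suppression by buoyancy alone is due to Hu [Hu]. It concerns a two-dimensional channel with no-flux, stress-free walls. In our notation it requires

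$$
g/\nu\ge g_1,\qquad \nu\ge B_1(g/\nu)^2e^{(g/\nu)^2},\tag{2}
$$

with $g_1,B_1$ depending on the data. Hu describes this as a first step towards suppression at moderate viscosity. Other global results for Navier–Stokes coupling restrict the mass [WWZ, DWZ] or impose a strong background flow, as in [ZZZ].

**Related models.** For Darcy flow in two dimensions, any nonzero buoyancy prevents blowup in a channel [HKY] and in a large class of domains [KS]. In $\mathbb R^3$, Li and Zhou [LZ] constructed blowup for Navier–Stokes coupling.

### New results

Write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $H$ and $V$ be the closures of the divergence-free test fields in $L^2$ and $H^1$. Let $\lambda$ be the first Dirichlet eigenvalue of $-\Delta$. Unless stated otherwise, constants depend only on $\Omega$.

The data are $0\le\rho_0\in L^2$ and $u_0\in H$. A *weak solution* on $[0,S]$ is a pair

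$$
\rho\in C_w([0,S];L^2)\cap L^2(0,S;H^1_0),\qquad u\in C_w([0,S];H)\cap L^2(0,S;V)
$$

that attains the data, solves (1) in distributions, and satisfies

$$
\tfrac12\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\le\tfrac12\|u(s)\|^2+g\int_s^t\!\!\int\rho u_d\tag{3}
$$

for $s=0$ and almost every $s>0$, and all $t\in[s,S]$. Set

$$
\alpha=\frac4{4-d},\qquad R=\max\{2,\|\rho_0\|\},\qquad M=\max\{1,\|\rho_0\|_1\},\qquad Q=MR^{2\alpha-2}.
$$

Thus $Q=MR^2$ if $d=2$, and $Q=MR^6$ if $d=3$.

**Theorem 1.** *There is $C_*=C_*(\Omega)$ with the following property. Let $\nu>0$, $\kappa\in\{0,1\}$ and*

$$
g\ \ge\ \|u_0\|^2+C_*(1+\nu)\,Q^5\exp\!\big(C_*\kappa Q/\nu\big).\tag{4}
$$

*(a) A weak solution exists, and every weak solution extends to $[0,\infty)$. Every weak solution satisfies*

$$
\|\rho(t)\|\le CRe^{-\lambda t/2},\qquad \|\rho(t)\|_\infty\le C\big(Rt^{-d/4}+R^\alpha\big)e^{-\lambda t/2}.
$$

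*(b) If $d=2$ or $\kappa=0$, the solution is unique and smooth on $(0,\infty)\times\overline\Omega$. If $d=3$ and $\kappa=1$, every global weak solution is smooth for all sufficiently large times.*

*(c) Fix the data, $\nu$ and $t_0>0$, and let $g\to\infty$. Then, uniformly over weak solutions, $\sup_{t\ge t_0}\|\rho(t)\|_\infty\to0$ and*

$$
\sup_{t\ge t_0}\|\rho(t)\|_1=\begin{cases}O(g^{-1/5}\log g),&\kappa=0,\\ O(1/\log g),&\kappa=1.\end{cases}
$$

The regular solutions of [HK] are weak solutions. Together with their $L^2$ continuation criterion, the case $\kappa=0$ therefore recovers their theorem with a polynomial threshold. The case $\kappa=1$ is the main new result.

The next theorem answers the question in [HK] negatively in dimension three.

**Theorem 2.** *Let $\Omega$ be the unit ball of $\mathbb R^3$, $\kappa\in\{0,1\}$ and $0<g\le\nu/3$. Suppose*

$$
\int(1-|x|^2)\rho_0>24\pi+\frac9{2\nu}\|u_0\|^2 .
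$$

*Then every maximal weak solution has a finite lifespan, at the end of which $\|\rho(t)\|\to\infty$.*

Finally, consider Hu's setting. Take $\kappa=1$ and $\Omega=(\mathbb R/2\pi\mathbb Z)\times(0,\pi)$. Replace the equation for $c$ and the boundary conditions by

$$
-\Delta c=\rho-\rho_m,\qquad \partial_2\rho=\partial_2c=u_2=\partial_2u_1=0\ \text{ on }\partial\Omega,
$$

where $\rho_m$ is the mean of $\rho$. As in [Hu], let $0\le\rho_0\in H^1$, and let $u_0\in H^1$ be divergence free and tangent to the walls, with $\int u_0\cdot e_1=0$.

**Theorem 3.** *In this setting there is $\Lambda=\Lambda(\|\rho_0\|)$ such that the regular solution is global, with $\sup_t\|\rho(t)\|<\infty$, whenever*

$$
\nu\ge\Lambda,\qquad g\ge\Lambda\nu+\|u_0\|^2 .
$$

At a fixed viscosity, (2) allows only a bounded range of $g$. Theorem 3 allows all large $g$.

We do not claim that (4) is sharp, or that three-dimensional Navier–Stokes velocities are smooth at intermediate times. Theorem 3, unlike Theorem 1, still needs large viscosity.

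### The main idea

The potential-energy estimate of [HK] gives $\|u\|^2=O(g)$. The linear terms of the fluid equation are then negligible against the force, and the limit $g\to\infty$ is hydrostatic. This fails for Navier–Stokes flow, because $u\otimes u$ has the same order as the force.

We instead test the fluid equation against a divergence-free field that equals $e_d$ outside a thin wall layer. The force then measures the total mass, while $u\otimes u$ contributes only inside the layer. There we use the logarithmic cutoff that Hopf [Ho] introduced for inhomogeneous boundary data. It bounds the inertial term by an arbitrarily small multiple of $\int\|\nabla u\|^2\,dt$, which is itself $O(g)$.

## 2. Estimates independent of the flow

Let $r(x)=\operatorname{dist}(x,\partial\Omega)$ and $m(t)=\int\rho(t)$. We use Hardy's inequality

$$
\|f/r\|\le C\|\nabla f\|\qquad(f\in H^1_0),
$$

the elliptic estimate $\|\nabla c\|_6\le C\|\rho\|$, and the Gagliardo–Nirenberg inequality

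$$
\|f\|_q\le C\|f\|^{1-a}\|\nabla f\|^{a},\qquad a=d\big(\tfrac12-\tfrac1q\big),\quad 2\le q\le6,\quad f\in H^1_0.\tag{5}
$$

The constant in (5) does not depend on $\Omega$.

**Lemma 1.** *Let $u\in L^2_tV$ and $F\in L^2_tL^2$. Suppose $f\in C_w([0,S];L^2)\cap L^2_tH^1_0$ solves $\partial_tf+u\cdot\nabla f=\Delta f-\operatorname{div}F$. Let $\beta$ be Lipschitz and piecewise $C^1$, with $\beta(0)=0$, and put $B(s)=\int_0^s\beta$. Then $\int B(f)$ is absolutely continuous on $[0,S]$, and*

$$
\frac{d}{dt}\int B(f)+\int\beta'(f)|\nabla f|^2=\int\beta'(f)\,F\cdot\nabla f .
$$

*Proof.* We have $\partial_tf\in L^2_tH^{-1}+L^1_tL^1$. Every function in $L^2_tH^1_0$ with this property belongs to $C([0,S];L^1)$ [P, Theorem 1.1].

First let $\beta$ be bounded. Mollify the equation in time and test with $\beta(f_h)$, where $f_h$ is the mollified function. Along a sequence $h\to0$, we have $\beta(f_h)\to\beta(f)$ weakly in $L^2_tH^1_0$ and boundedly almost everywhere. Also $B(f_h(t))\to B(f(t))$ in $L^1$. The limiting transport term is $\int u\cdot\nabla B(f)=0$. This gives the integrated identity between interior times, and by continuity up to the endpoints.

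For general $\beta$, apply this to $\beta(\max\{-n,\min\{s,n\}\})$ and use dominated convergence. ∎

The lemma applies to the density of any weak solution, since $\|\rho\nabla c\|\le C\|\rho\|_3\|\rho\|$. One more integration by parts gives

$$
\frac d{dt}\int B(\rho)+\int\beta'(\rho)|\nabla\rho|^2=\int\rho P(\rho),\qquad P(s)=\int_0^s\xi\beta'(\xi)\,d\xi.\tag{6}
$$

For $\beta(s)=\min\{s,0\}$ the right side is nonpositive, so $\rho\ge0$. For $\beta(s)=s$ we get

$$
\frac d{dt}\|\rho\|^2+2\|\nabla\rho\|^2=\int\rho^3 .\tag{7}
$$

By (5) and Young's inequality,

$$
\frac d{dt}\|\rho\|^2+\|\nabla\rho\|^2\le C\|\rho\|^{2+\alpha}.\tag{8}
$$

Hence there is a constant $\gamma\in(0,\frac14]$ such that every weak solution satisfies

$$
\|\rho(t)\|^2+\int_0^t\|\nabla\rho\|^2\le2R^2\qquad\text{for }t\le T:=\gamma R^{-\alpha}.\tag{9}
$$

Note that $TR^2\le1$.

**Existence and continuation.** Use Galerkin approximations in the eigenfunctions of the Dirichlet Laplacian and the Stokes operator, as in [HK]. They satisfy (7)–(9), and (3) with equality. Their time derivatives are therefore bounded in $L^{4/3}(0,T;H^{-1})$ and $L^{4/3}(0,T;V^*)$. The Aubin–Lions lemma gives a subsequence converging strongly in $L^2_{t,x}$. The usual Leray–Hopf passage to the limit yields a weak solution on $[0,T]$.

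A weak solution on $[0,S]$ can be restarted from $(\rho(S),u(S))$, and the concatenation is again a weak solution. The added time depends only on a bound for $\|\rho(S)\|$. In view of (8), a maximal solution is either global or has $\|\rho(t)\|\to\infty$ at a finite time.

**Lemma 2.** *If $0\le w\in C^\infty(\overline\Omega)$ and $s\le t$, then*

$$
\int w\rho(t)-\int w\rho(s)\le\int_s^t\!\!\int\rho\,\big(\Delta w+(u+\nabla c)\cdot\nabla w\big),
$$

*with equality if $w=0$ on $\partial\Omega$. In particular, $m$ is nonincreasing.*

*Proof.* The equality is the weak formulation. For general $w$, let $-\Delta\zeta=1$ with $\zeta=0$ on $\partial\Omega$, so that $\zeta$ is comparable to $r$. Put $\eta_h=1-e^{-\zeta/h}$. Then $\Delta\eta_h\le0$ and $r|\nabla\eta_h|\le C$. As $h\to0$, we have $\eta_h\to1$ and $\nabla\eta_h\to0$ pointwise.

Apply the equality to $w\eta_h$ and discard the term $\rho w\Delta\eta_h\le0$. The terms containing $\nabla\eta_h$ are dominated by $C(\rho/r)(1+|u|+|\nabla c|)$. This is integrable by Hardy's inequality, so these terms vanish in the limit. ∎

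**Lemma 3.** *There is $\mu>0$ such that $m(s)\|\rho(s)\|^{\alpha-2}\le\mu$ implies*

$$
\|\rho(t)\|\le\|\rho(s)\|e^{-\lambda(t-s)/2}\qquad(t\ge s).
$$

*Proof.* We have

$$
\int\rho^3\le C\big(m\|\rho\|^{\alpha-2}\big)^{1/(\alpha-1)}\|\nabla\rho\|^2.
$$

For $d=2$ this is the Sobolev inequality $\|f\|\le C\|\nabla f\|_1$ applied to $f=\rho^{3/2}$. For $d=3$ it follows from $\int\rho^3\le\|\rho\|_{3/2}\|\rho\|_6^2$ and $\|\rho\|_{3/2}\le m^{1/3}\|\rho\|^{2/3}$.

Choose $\mu$ so that the coefficient of $\|\nabla\rho\|^2$ is at most $1$ when $m\|\rho\|^{\alpha-2}\le2\mu$. While this holds, (7) gives $\frac d{dt}\|\rho\|^2\le-\lambda\|\rho\|^2$. Both $m$ and $\|\rho\|$ are then nonincreasing, so by continuity the condition persists. ∎

**Lemma 4.** *If $\|\rho\|\le K$ on $[t-\tau,t]$ and $\tau K^\alpha\le1$, then $\|\rho(t)\|_\infty\le CK\tau^{-d/4}$.*

*Proof.* We use De Giorgi's iteration. Replace $\rho$ by $\tau\rho(t-\tau+\tau s,\sqrt\tau\,y)$. This preserves (6) and (8), and multiplies the $L^2$ norm by $\tau^{1/\alpha}$. The constants below do not depend on the domain. We may therefore assume that the time interval is $[0,1]$ and that $K\le1$.

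For $L>0$ put $k_j=L(1-2^{-j})$, $t_j=\frac12(1-2^{-j})$, $f_j=(\rho-k_j)_+$, and

$$
U_j=\sup_{[t_j,1]}\|f_j\|^2+\int_{t_j}^1\|\nabla f_j\|^2 .
$$

By (8), $U_0\le CK^2$. Use (6) with $\beta(s)=(s-k_{j+1})_+$, for which $P(\rho)=\frac12f_{j+1}^2+k_{j+1}f_{j+1}$. Integrate in time, and average the starting time over $[t_j,t_{j+1}]$. Since $L\le2^{j+1}f_j$ wherever $f_{j+1}>0$, we obtain

$$
\begin{aligned}
U_{j+1}&\le C2^j\int_{t_j}^1\!\int_{\{f_{j+1}>0\}}(1+\rho)f_j^2\\
&\le C4^jL^{-1/3}\int_{t_j}^1\Big(\|f_j\|_{7/3}^{7/3}+\|f_j\|_{14/3}^{7/3}\Big)\le C4^jL^{-1/3}U_j^{7/6}.
\end{aligned}
$$

The last step uses (5), in which $\frac73a\le2$ for both exponents. Thus $Z_j=U_j/L^2$ satisfies $Z_{j+1}\le C4^jZ_j^{7/6}$. If $L$ is a large enough constant multiple of $K$, then $Z_0$ is small and $Z_j\to0$. Hence $\rho(1)\le L$. ∎

## 3. Buoyancy drives the mass out

Fix $\delta_0\in(0,1)$ such that $r$ is smooth on $\{r\le2\delta_0\}$.

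**Proposition 5.** *Let $g\ge\|u_0\|^2$. For every weak solution and all $0<t\le T$, $0<\delta\le\delta_0$ and $\ell\ge1$,*

$$
\frac{t\,m(t)}M\le C\left[\delta\log\frac R\delta+\frac{\kappa}{\nu\ell}+\frac{e^{3\ell/2}}{\sqrt{gM}}\Big(\delta^{-1/2}+\sqrt{\nu t}\,\delta^{-3/2}\Big)\right].\tag{10}
$$

*Proof.* **Step 1: energy and dissipation are $O(g)$.** This is the potential-energy argument of [HK], with the dissipation retained. Apply Lemma 2 to $w=\max_{\overline\Omega}x_d-x_d$. By (9),

$$
\int_0^t\!\!\int\rho u_d\le\int w\rho_0+\int_0^t\|\rho\|\|\nabla c\|\le CM+CTR^2\le CM.
$$

Then (3) gives

$$
\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le CgM.\tag{11}
$$

**Step 2: the density near the wall.** Use (6) with $\beta(s)=\log(1+s_+/\delta)$. For $s\ge0$ we have $P(s)\le s$ and

$$
0\le B(s)\le s\log(1+s/\delta)\le s\log(R^2/\delta)+s^2/R^2 .
$$

Therefore

$$
\int_0^t\!\!\int\frac{|\nabla\rho|^2}{\delta+\rho}\le M\log\frac{R^2}\delta+1+2TR^2\le CM\log\frac R\delta .
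$$

Let $f=\sqrt{\delta+\rho}-\sqrt\delta$, which belongs to $L^2_tH^1_0$. The integrand on the left is $4|\nabla f|^2$. Since $\rho=f^2+2\sqrt\delta f$, on $\{r<\delta\}$ we have

$$
\frac\rho r\le2\delta\frac{f^2}{r^2}+1.
$$

Hardy's inequality and $|\{r<\delta\}|\le C\delta$ now give

$$
\int_0^t\!\!\int_{\{r<\delta\}}\frac\rho r\le CM\delta\log\frac R\delta.\tag{12}
$$

**Step 3: the test field.** Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Define

$$
\sigma=\delta e^{-\ell},\qquad\theta=\chi\Big(\frac1\ell\log\frac r\delta\Big),\qquad \phi=\partial_1(x_1\theta)\,e_d-\partial_d(x_1\theta)\,e_1 .
$$

The field $\phi$ is smooth and divergence free. It vanishes for $r\le\sigma$ and equals $e_d$ for $r\ge\delta$. On $\{r<\delta\}$ we have $|\nabla\theta|\le C/(\ell r)$ and $|\nabla^2\theta|\le C/(\ell r^2)$. Hence

$$
|\phi-e_d|\le\frac Cr\mathbf 1_{\{r<\delta\}},\qquad|\nabla\phi|\le\frac C{\ell r^2}\mathbf 1_{\{\sigma<r<\delta\}}.\tag{13}
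$$

Integrating over $\{r>\sigma\}$ gives $\|\phi\|\le C\sigma^{-1/2}$ and $\|\nabla\phi\|\le C\sigma^{-3/2}$. Because $u$ vanishes on the wall, Hardy's inequality gives

$$
\Big|\int u\otimes u:\nabla\phi\Big|\le\frac C\ell\|u/r\|^2\le\frac C\ell\|\nabla u\|^2.\tag{14}
$$

**Step 4: momentum balance.** Testing the fluid equation with $\phi$ gives

$$
g\int_0^t\!\!\int\rho\phi_d=\int(u(t)-u_0)\cdot\phi+\nu\int_0^t\!\!\int\nabla u:\nabla\phi-\kappa\int_0^t\!\!\int u\otimes u:\nabla\phi .
$$

By (11) and (14), the right side is at most

$$
C\sqrt{gM}\,\big(\sigma^{-1/2}+\sqrt{\nu t}\,\sigma^{-3/2}\big)+\frac{C\kappa gM}{\nu\ell}.
$$

On the other hand, the monotonicity of $m$, together with (12) and (13), gives

$$
t\,m(t)\le\int_0^t\!\!\int\rho\le\int_0^t\!\!\int\rho\phi_d+CM\delta\log\frac R\delta.
$$

Combining these estimates proves (10). ∎

## 4. Proof of Theorem 1

**Part (a).** Consider a weak solution that reaches time $T$. By (9), the hypothesis of Lemma 3 holds at time $T$ if $m(T)\le\frac12\mu R^{2-\alpha}$. This is equivalent to

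$$
\frac{T\,m(T)}M\le\frac{\gamma\mu}{2Q}.\tag{15}
$$

For a small constant $\varepsilon\le\delta_0$, apply (10) with

$$
t=T,\qquad\delta=\frac{\varepsilon}{Q\log Q},\qquad\ell=1+\frac{\kappa Q}{\varepsilon\nu}.
$$

Since $Q\ge\max\{4,R\}$, the first two terms in the bracket sum to at most $\varepsilon(4+\log\frac1\varepsilon)/Q$. Since $T/M\le Q^{-2/3}$, the square of the third term is at most

$$
\frac{2e^{3\ell}}g\big(\delta^{-1}+\nu Q^{-2/3}\delta^{-3}\big)\le\frac{C(1+\nu)Q^3e^{3\kappa Q/(\varepsilon\nu)}}{\varepsilon^3g}.
$$

First choose $\varepsilon=\varepsilon(\Omega)$ small. Then choose $C_*$ so large that (4) makes the last expression at most $(\varepsilon/Q)^2$. This proves (15).

Now (9) and Lemma 3 give $\|\rho(t)\|\le\sqrt2R\,e^{-\lambda(t-T)_+/2}$ throughout the lifespan of any weak solution. Every weak solution therefore extends globally.

For the $L^\infty$ bound, apply Lemma 4 with $\tau=\min\{t,T\}$ and $K=\sup_{[t-\tau,t]}\|\rho\|$. This is allowed because $\tau K^\alpha\le4\gamma\le1$. The stated bound follows from $RT^{-d/4}=CR^\alpha$.

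**Part (c).** Apply (10) at $t=\min\{t_0,T\}$. If $\kappa=0$, take $\ell=1$ and $\delta=g^{-1/5}$. If $\kappa=1$, take $\ell=\frac18\log g$ and $\delta=g^{-1/8}$. The monotonicity of $m$ gives the stated rates.

By (a) and $\|\rho\|^2\le m\|\rho\|_\infty$, it follows that $\sup_{t\ge t_0/2}\|\rho(t)\|\to0$. Lemma 4 then gives the convergence in $L^\infty$.

**Part (b).** Here constants may depend on $g$, $\nu$ and the solutions. By (a), $u$ is a Leray–Hopf solution with force $g\rho e_d\in L^2(0,\infty;L^2)$. Call it *strong* on a time interval if it lies locally in $L^\infty_tV\cap L^2_tH^2$. We use two classical facts [CF, S].

- If $d=2$ or $\kappa=0$, then $u$ is strong on $(0,\infty)$.
- If $d=3$, (3) holds from time $s$, and $\|\nabla u(s)\|^2+g^2\int_s^\infty\|\rho\|^2$ is small enough in terms of $\Omega$ and $\nu$, then $u$ is strong on $(s,\infty)$. This is small-data existence combined with weak–strong uniqueness.

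Such a time $s$ exists, because (3) and (a) give $\int_0^\infty\|\nabla u\|^2<\infty$.

On an open time interval where $u$ is strong and $\rho$ is locally bounded, the usual bootstrap applies. Iterating maximal $L^q$ regularity for the Stokes system [GS] gives $\partial_tu,\nabla^2u\in L^q_{t,x}$, locally in time, for every $q<\infty$. The equation

$$
\partial_t\rho-\Delta\rho+(u+\nabla c)\cdot\nabla\rho=\rho^2
$$

then has bounded coefficients and right side, so $\rho$ has the same regularity. Differentiating in time and using elliptic regularity gives all higher derivatives, as in [HK, §2.3].

For uniqueness, take two solutions and put $f=\rho^1-\rho^2$ and $v=u^1-u^2$, where superscripts label the solutions. Then $f$ solves the equation of Lemma 1 with drift $u^1$ and

$$
F=\rho^2v+f\nabla c^1+\rho^2\nabla(c^1-c^2).
$$

Let $b=1+\|\nabla\rho^2\|^2+\|\nabla u^2\|^2$, which is locally integrable in time. The squared $L^2$ norms of the last two terms of $F$ are at most $C\|f\|\|\nabla f\|$ and $Cb\|f\|^2$. For the first term there are two cases.

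- If $\kappa=0$, then $\frac d{dt}\|\nabla v\|^2\le C\|f\|^2$ and $\|\rho^2v\|^2\le Cb\|\nabla v\|^2$.
- If $d=2$, then (5) gives $\frac d{dt}\|v\|^2+\nu\|\nabla v\|^2\le Cb(\|v\|^2+\|f\|^2)$ and $\|\rho^2v\|^2\le C\sqrt b\,\|v\|\|\nabla v\|$.

In both cases $F\in L^2_{t,x}$, and Lemma 1 gives $\frac d{dt}\|f\|^2+\|\nabla f\|^2\le\|F\|^2$. Apply Young's and Grönwall's inequalities to $\|f\|^2+\|\nabla v\|^2$ in the first case, and to $\|f\|^2+\|v\|^2$ in the second. This gives $f=0$ and $v=0$. ∎

## 5. Proof of Theorem 2

We use the classical moment method (see Biler [B]). The additional observation is that its coercive term also controls the fluid.

Let $Y(t)=\int(1-|x|^2)\rho$, so that $Y(t)\le m(t)\le m(0)$. The equality in Lemma 2 gives

$$
Y'=-6m-2\int\rho\,x\cdot\nabla c-2\int\rho\,x\cdot u .
$$

By Pohozaev's identity and $\int_{\partial\Omega}\partial_nc=-m$,

$$
-2\int\rho\,x\cdot\nabla c=\|\nabla c\|^2+\int_{\partial\Omega}(\partial_nc)^2\ge\|\nabla c\|^2+\frac{m^2}{4\pi}.
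$$

In the unit ball $\|u\|\le\pi^{-1}\|\nabla u\|$. Hence

$$
2\int\rho\,x\cdot u=2\int\nabla c\cdot\nabla(x\cdot u)\le3\|\nabla c\|\|\nabla u\|\le\tfrac12\|\nabla c\|^2+\tfrac92\|\nabla u\|^2 .
$$

Also $\int\rho u_d\le\|\nabla c\|\|\nabla u\|$. So (3), Young's inequality and $g\le\nu/3$ imply

$$
\int_0^t\|\nabla u\|^2\le\frac{\|u_0\|^2}\nu+\frac19\int_0^t\|\nabla c\|^2 .
$$

When these estimates are combined, the terms in $\nabla c$ cancel. With $Y_0=Y(0)-\frac9{2\nu}\|u_0\|^2>24\pi$, we obtain

$$
Y(t)\ge Y_0+\int_0^tm\Big(\frac m{4\pi}-6\Big).
$$

Since $m\ge Y$, continuity shows that $Y\ge Y_0$ throughout. Therefore

$$
m(0)\ge Y(t)\ge Y_0+tY_0\Big(\frac{Y_0}{4\pi}-6\Big),
$$

which bounds the lifespan. The continuation criterion of Section 2 gives $\|\rho(t)\|\to\infty$ at its end. ∎

## 6. Proof of Theorem 3

Hu [Hu] proves that a unique local regular solution exists, with $\rho\ge0$ and constant mass $m$. He also proves that it continues past any finite time up to which $\int\|\rho-\rho_m\|^2\,dt$ is finite. It therefore suffices to bound $y=\|\rho\|^2$. We may assume $\nu\ge1$. Poincaré's inequality gives $\|u\|\le\|\nabla u\|$ and $y\le\|\nabla\rho\|^2+m^2$.

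**Step 1: reduction to finitely many modes.** As in [HKY, Hu], write $\rho=\bar\rho(x_2)+\tilde\rho$, where $\bar\rho$ is the horizontal average. The one- and two-dimensional Gagliardo–Nirenberg inequalities give

$$
\|\bar\rho\|_3^3\le C\big(m^{5/3}\|\nabla\rho\|^{4/3}+m^3\big),\qquad\|\tilde\rho\|_3^3\le C\|\tilde\rho\|^2\|\nabla\rho\|.
$$

We also have $y'+2\|\nabla\rho\|^2\le\int\rho^3$ and $m\le C\|\rho_0\|$. Hence, for some $N=N(\|\rho_0\|)$,

$$
y'+y+\tfrac12\|\nabla\rho\|^2\le N+C_1\|\tilde\rho\|^4.\tag{16}
$$

Put $K^2=y(0)+N+2$, and let $[0,S]$ be any interval on which $y\le K^2$. Below, $C_K$ depends only on $K$, and $I\subset[0,S]$ is any interval of length at most $1$. By (16), $\int_I\|\nabla\rho\|^2\le C_K$.

The functions with zero horizontal average have an orthonormal basis $(h_j)$ consisting of multiples of

$$
\cos(kx_1+a)\sin(nx_2),\qquad k,n\ge1,\quad a\in\{0,\pi/2\}.
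$$

Put $A_j=\int\rho h_j$, so that $\|\tilde\rho\|^2=\sum A_j^2$. Since $H^1$ embeds compactly in $L^2$, there is $J=J(K)$ such that $C_1K^2\sum_{j>J}A_j^2\le\frac12\|\nabla\rho\|^2$. Thus

$$
y'+y\le N+C_1K^2\sum_{j\le J}A_j^2.\tag{17}
$$

**Step 2: energy.** The quantity $E=\frac1{2g}\|u\|^2+\int(\pi-x_2)\rho$ satisfies

$$
E'+\frac\nu g\|\nabla u\|^2=\int\partial_2\rho-\int\rho\,\partial_2c\le C_K(1+\|\nabla\rho\|).
$$

Moreover, $\frac\nu g\|\nabla u\|^2\ge E-\pi m$ and $E(0)\le\frac12+\pi m$. Grönwall's inequality gives $E\le C_K$ on $[0,S]$. Consequently,

$$
\sup_{[0,S]}\|u\|^2\le C_Kg,\qquad\int_I\|\nabla u\|^2\le C_K\frac g\nu.\tag{18}
$$

**Step 3: each mode is small in mean square.** Fix $j\le J$. The function $h_j$ is the second component of a divergence-free field $\phi$ tangent to the walls, namely a multiple of

$$
\Big(-\tfrac nk\sin(kx_1+a)\cos(nx_2),\ \cos(kx_1+a)\sin(nx_2)\Big).
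$$

With $W=\int u\cdot\phi$, the fluid equation gives

$$
gA_j=W'+\nu\int\nabla u:\nabla\phi-\int u\otimes u:\nabla\phi.\tag{19}
$$

We have $|A_j|\le K$ and $|W|\le C_K\|u\|$. The density equation gives

$$
|A_j'|=\Big|\int(\rho u+\rho\nabla c-\nabla\rho)\cdot\nabla h_j\Big|\le C_K\big(1+\|u\|+\|\nabla\rho\|\big).
$$

Multiply (19) by $A_j$, integrate over $I$, and integrate the term $A_jW'$ by parts. With $X^2=\int_I\|\nabla u\|^2$, (18) yields

$$
g\int_IA_j^2\le C_K\big(\sqrt g+\nu X+X^2\big)\le C_K\Big(\sqrt{g\nu}+\frac g\nu\Big).
$$

**Step 4: conclusion.** Integrate (17) with the weight $e^{-(t-s)}$, splitting $[0,t]$ into intervals of length at most $1$. This gives

$$
y(t)\le y(0)+N+C_K\Big(\sqrt{\nu/g}+\frac1\nu\Big)\qquad(0\le t\le S).
$$

If $\Lambda$ is large enough in terms of $K$, the right side is at most $K^2-1$. By continuity, $y<K^2$ throughout the lifespan, so the solution is global. ∎
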